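\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bl}{\mathbf{L}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gs}{\mathtt{s}}
\newcommand{\gt}{\mathtt{t}}
\newcommand{\gm}{\mathtt{m}}
\newcommand{\ga}{\mathtt{a}}
\newcommand{\gu}{\epsilon}

\title{Integrating 2-shifted lagrangian structures along source fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Lie correspondence, due to \'Alvarez, Bursztyn and Cueca, between isotropic structures on groupoid morphisms into a 2-shifted symplectic group and their infinitesimal counterparts. This includes the integration of Dirac structures in $\bT_\eta N\times\fk$ to lagrangian morphisms. The required 2-form is obtained by taking primitives of closed 1-forms on the source fibres, and all its properties follow from Cartan calculus. Neither the van Est theorem nor any earlier integration theorem for multiplicative forms is used. The same formulas give a short proof that quasi-Poisson manifolds correspond to multiplicative $D$-valued moment maps.
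\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many structures in Poisson geometry are infinitesimal versions of differential forms on Lie groupoids. Poisson manifolds arise in this way from symplectic groupoids \cite{MX}, and twisted Dirac structures from quasi-symplectic groupoids \cite{BCWZ}. In each case the substantial point is that, once the underlying Lie algebroid has been integrated to a source-simply-connected groupoid, the form exists.

\'Alvarez, Bursztyn and Cueca \cite{ABC} have extended these results in the language of shifted symplectic geometry \cite{PTVV}. They consider a morphism $\Phi:\cH\to K$ from a Lie groupoid $\cH\rightrightarrows N$ to a 2-shifted symplectic group. Their main theorem \cite[Thm.~3.7]{ABC} states that isotropic structures on $\Phi$ differentiate to isotropic structures on $\Lie(\Phi)$, bijectively if $\cH$ is source-simply-connected. Its lagrangian case \cite[Cor.~3.13]{ABC} is a correspondence
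$$
\{\text{Dirac structures in }\bT_\eta N\times\fk\}\rightleftharpoons\{\text{Lagrangian morphisms }\cH\to K\},
$$
which has since been used to integrate Poisson structures defined by $r$-matrices \cite{Alv}.

The proof in \cite{ABC} translates the infinitesimal data into the Weil algebra. It obtains a first approximation to the form from the van Est theorem of Arias Abad and Crainic \cite{AC}, and corrects it using the integration theorem for multiplicative forms \cite{BC}. The latter theorem contains the case of trivial $K$, which has itself been proven by means of path spaces \cite{BCWZ}, Lie algebroid structures on tangent bundles \cite{BCO,BC}, the van Est map \cite{AC} and jet groupoids \cite{CSS,LBM}.

This paper proves the full theorem without any of these tools. We use Cartan's formulas and the fact that closed 1-forms on a simply connected manifold are exact.

\subsection*{Main results and structure of the paper}

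The infinitesimal data prescribe three things about the 2-form $\sigma$ to be found on $\cH$: its contractions with vectors tangent to the source fibres, its exterior derivative, and its pullback to the units. We take these prescriptions as the definition of $\sigma$.

In \S\ref{sec:general} we solve this problem for an arbitrary submersion with simply connected fibres (Proposition~\ref{prop:solve}). We start with any 2-form having the correct contractions. The error in its exterior derivative amounts to a family of closed 1-forms on the fibres, and their primitives give the correction. No groupoid appears at this stage.

The main theorem is proven in \S\ref{sec:2shift} (Theorem~\ref{thm:main} and Corollary~\ref{cor:lag}). A single computation, Lemma~\ref{lem:key}, shows that the equations of an infinitesimal isotropic structure are exactly the solvability conditions of \S\ref{sec:general}. This gives differentiation and integration at once. The compatibility of $\sigma$ with the groupoid multiplication then holds because the discrepancy is a basic form that vanishes on a section. In \S\ref{sec:qpoisson} we deduce the characterization of the integrations of quasi-Poisson manifolds given in \cite[Thm.~5.3]{ABC}.

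Several ingredients have precedents. Describing a multiplicative form by its contractions with invariant vector fields, and using this for differentiation and uniqueness, goes back to \cite[\S 3]{BCWZ}. The version with a target group, formula \eqref{eq:right} below, is \cite[Lemma~3.3]{ABC}. The 1-forms of Lemma~\ref{lem:zeta} are those that trivialize the exact Courant algebroid over $K$, see \cite{ABM} and \cite[App.~B]{ABC}. The vanishing of the cohomology of source fibres is also the mechanism behind the van Est theorems \cite{Cr,AC} and behind \cite{BC}. Proposition~\ref{prop:solve} is a low-degree instance of that mechanism, carried out by hand, and is related to the reduction of exact Courant algebroids along foliations \cite{BCG,Zam}. Integral formulas for multiplicative forms near the units appear in \cite{CMS}. The contribution here is to reduce the whole theorem to this one elementary statement about submersions. All the facts from \cite{ABC} that we need are proven below.

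\medskip
\noindent{\bf Notation.}
For a Lie groupoid $\cH\rightrightarrows N$ we write $\gs,\gt,\gm,\gu$ for source, target, multiplication and unit, and $\cH_{(2)}=\{(g,h)\,|\,\gs(g)=\gt(h)\}$. The base and the source fibres are Hausdorff, but $\cH$ need not be. ``Simply connected'' includes ``connected''. The Lie algebroid is $A=\ker T\gs|_N$, with anchor $\ga=T\gt$ and bracket determined by $[u,v]^r=[u^r,v^r]$, where $u^r$ is the right-invariant extension of $u$. The same convention applies to Lie groups. The simplicial differential $\delta$ is $\gs^*-\gt^*$ on forms on $N$, and $\pr_1^*+\pr_2^*-\gm^*$ on forms on $\cH$. It commutes with $d$ and with pullback by morphisms, and $\delta^2=0$.

\section{General framework: 2-forms with prescribed vertical contractions}\label{sec:general}

In this section $p:P\to B$ is a surjective submersion with Hausdorff fibres, and vectors in $\ker Tp$ are called \emph{vertical}. A \emph{product chart} is a chart of $P$ with coordinates $(x,y)$, where $x$ ranges over a chart of $B$, $y$ ranges over a ball, and $p(x,y)=x$. Its slices $x=\mathrm{const}$ are its \emph{plaques}.

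\subsection{Uniqueness}
We recall the usual criterion for a form to be basic.

\begin{lem}\label{lem:basic}
Suppose that $p$ has connected fibres, and let $\beta$ be a form on $P$ with $i_V\beta=0$ and $i_Vd\beta=0$ for all vertical $V$. Then $\beta$ is the pullback of a form on $B$. In particular, if $e^*\beta=0$ for some section $e$ of $p$, then $\beta=0$.
\end{lem}

\begin{proof}
In a product chart, the first condition gives $\beta=\sum\beta_I\,dx^I$, and the second says that the $\beta_I$ do not depend on $y$. So the element of $\wedge^\bullet T^*_{p(h)}B$ determined by $\beta|_h$ depends smoothly on $h$ and is locally constant, hence constant, along each fibre.
\end{proof}

\subsection{Existence}
Let $\Xi\in\Omega^3(P)$ be closed, let $\alpha:\ker Tp\to T^*P$ be a vector bundle map over the identity, and let $e$ be a section of $p$ with $e^*\Xi=0$. We look for $\sigma\in\Omega^2(P)$ such that
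\begin{equation}\label{eq:system}
i_V\sigma=\alpha(V)\ \text{ for all vertical }V,\qquad d\sigma=\Xi,\qquad e^*\sigma=0.
\end{equation}
Every 2-form satisfies Cartan's identity
\begin{equation}\label{eq:cartan}
i_{[U,V]}\sigma=\pounds_Ui_V\sigma-i_Vd\,i_U\sigma-i_Vi_Ud\sigma .
\end{equation}
Hence, if \eqref{eq:system} has a solution, any vertical vector fields $U,V$ satisfy
\begin{align}
0&=i_U\alpha(V)+i_V\alpha(U),\label{eq:c1}\\
\alpha([U,V])&=\pounds_U\alpha(V)-i_Vd\alpha(U)-i_Vi_U\Xi.\label{eq:c2}
\end{align}

\begin{prop}\label{prop:solve}
Suppose that the fibres of $p$ are simply connected, and that \eqref{eq:c1} and \eqref{eq:c2} hold for all $U,V$ in some family of local vertical vector fields spanning $\ker Tp$. Then \eqref{eq:system} has a unique solution.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:basic}. For existence, assume first that there is a 2-form $\sigma_0$ with $i_V\sigma_0=\alpha(V)$ for all vertical $V$. After subtracting $p^*e^*\sigma_0$, we may assume that $e^*\sigma_0=0$. Consider the closed 3-form
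$$
\beta=\Xi-d\sigma_0 .
$$
Comparing \eqref{eq:c2} with \eqref{eq:cartan} for $\sigma_0$, we get $i_Vi_U\beta=0$ for $U,V$ in the family, and hence for all vertical vectors. So each pair $X,Y\in T_xB$ defines a 1-form on the fibre $p^{-1}(x)$,
$$
b_{X,Y}(V)=\beta(V,\widetilde X,\widetilde Y),
$$
independently of the lifts $\widetilde X,\widetilde Y$ of $X,Y$. In a product chart,
$$
\beta=\sum_{i<j}b_{ij}\wedge dx^i\wedge dx^j+\sum_{i<j<k}c_{ijk}\,dx^i\wedge dx^j\wedge dx^k,\qquad b_{ij}=\sum_a b_{aij}\,dy^a,
$$
and $b_{ij}$ restricts to $b_{\partial_i,\partial_j}$ on each plaque. The terms of $d\beta=0$ containing two $dy$'s say that these restrictions are closed. Since the fibres are simply connected, we can define
\begin{equation}\label{eq:tau}
\tau|_h(\widetilde X,\widetilde Y)=\int_{e(p(h))}^{h}b_{X,Y},\qquad \widetilde X,\widetilde Y\in T_hP,
\end{equation}
where $X,Y$ are the projections of $\widetilde X,\widetilde Y$, and the integral is along any path in the fibre.

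The 2-form $\tau$ is smooth. Indeed, in a product chart $\tau=\sum_{i<j}\tau_{ij}\,dx^i\wedge dx^j$, with
$$
\tau_{ij}(x,y)=\tau_{ij}(x,y_0(x))+\int_{y_0(x)}^{y}b_{ij}
$$
for any local section $x\mapsto(x,y_0(x))$. So if $\tau$ is smooth along a local section meeting a plaque, it is smooth near that whole plaque. But $\tau$ vanishes along $e$, and every point of $P$ is joined to $e(B)$ by a chain of plaques.

As $\partial\tau_{ij}/\partial y^a=b_{aij}$, the closed form $\beta-d\tau$ is annihilated by vertical vectors. Its pullback by $e$ is zero, so $\beta=d\tau$ by Lemma~\ref{lem:basic}. Thus $\sigma=\sigma_0+\tau$ solves \eqref{eq:system}.

It remains to provide $\sigma_0$. By \eqref{eq:c1}, for each complement $z$ of $\ker Tp$ in $T_hP$ there is a unique $\sigma_z\in\wedge^2T_h^*P$ that restricts to zero on $z$ and has vertical contractions given by $\alpha$. If $P$ is Hausdorff, we choose a complementary subbundle and the proof is complete.

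In general, let $q:P'\to P$ be the affine bundle of all such complements $z$. Put
$$
p'=p\circ q,\qquad e'(x)=Te(T_xB),\qquad \Xi'=q^*\Xi,\qquad \alpha'(V)=q^*\alpha(Tq(V)).
$$
The fibres of $p'$ are affine bundles over those of $p$, so they are simply connected. Equations \eqref{eq:c1} and \eqref{eq:c2} hold on $P'$ for the vector fields that are $q$-related to zero or to a member of our family, and these span $\ker Tp'$. The 2-form $z\mapsto(T_zq)^*\sigma_z$ serves as $\sigma_0$ on $P'$, so we obtain a solution $\sigma'$ there. Both $\sigma'$ and $d\sigma'$ are annihilated by $\ker Tq$. Hence $\sigma'=q^*\sigma$ by Lemma~\ref{lem:basic}, and $\sigma$ solves \eqref{eq:system}.
\end{proof}

\section{Lie theory of 2-shifted isotropic and lagrangian structures}\label{sec:2shift}

We now apply \S\ref{sec:general} to the source map of a Lie groupoid. Definitions and signs agree with \cite[\S 3]{ABC}.

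\subsection{2-shifted symplectic groups}
A \emph{closed 2-shifted 2-form} on a Lie group $K$ consists of $\Omega\in\Omega^2(K\times K)$ and $\Theta\in\Omega^3(K)$ such that $\Omega$ pulls back to zero on $K\times\{1\}$ and on $\{1\}\times K$, and
$$
\delta\Omega=0,\qquad d\Omega=-\delta\Theta,\qquad d\Theta=0.
$$
Here $\delta\Omega$ is the form on $K^3$ given by
$$
\delta\Omega=(k_2,k_3)^*\Omega-(k_1k_2,k_3)^*\Omega+(k_1,k_2k_3)^*\Omega-(k_1,k_2)^*\Omega .
$$
Define a linear map $\zeta:\fk\to\Omega^1(K)$ and a symmetric pairing on $\fk$ by
\begin{equation}\label{eq:zeta}
\zeta(w)|_k(Y)=-\Omega|_{(1,k)}\big((w,0),(0,Y)\big),\qquad
\langle w,w'\rangle=\zeta(w)|_1(w')+\zeta(w')|_1(w).
\end{equation}
The group $(K,\Omega+\Theta)$ is \emph{2-shifted symplectic} if this pairing is nondegenerate.

\begin{lem}\label{lem:zeta}
For all $w,w'\in\fk$:
\begin{itemize}
\item[(a)] $i_{(w^r,0)}\Omega=(\pr_1^*-\gm^*)\,\zeta(w)$;
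\item[(b)] $i_{w^r}\zeta(w')+i_{w'^r}\zeta(w)=\langle w,w'\rangle$;
\item[(c)] $\pounds_{w^r}\zeta(w')-i_{w'^r}d\zeta(w)+i_{w'^r}i_{w^r}\Theta=\zeta([w,w'])$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is $\delta\Omega=0$ evaluated at $(1,k,l)$ on the vectors $(w,0,0)$ and $(0,Y,Z)$.

Let $S$ be the left side of (b), and let $C$ be the left side of (c) minus its right side. The vector field $(w^r,0)$ is related to $w^r$ by both $\pr_1$ and $\gm$, and to zero by $\pr_2$. By (a), the skew-symmetry of $\Omega$ on $(w^r,0)$ and $(w'^r,0)$ reads $(\pr_1^*-\gm^*)S=0$. By (a) and $d\Omega=-\delta\Theta$, the identity \eqref{eq:cartan} for $\Omega$ and the same vector fields reads $(\pr_1^*-\gm^*)C=0$. Pulling back by $k\mapsto(1,k)$ gives $S=S(1)=\langle w,w'\rangle$ and $C=0$.
\end{proof}

Parts (b) and (c) say that $w\mapsto w^r+\zeta(w)$ preserves pairings and brackets as a map to the sections of the Courant algebroid $\bT_\Theta K$. In particular, $\langle\cdot,\cdot\rangle$ is ad-invariant.

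\subsection{Global and infinitesimal isotropic structures}
Let $(K,\Omega+\Theta)$ be a 2-shifted symplectic group, and let $\Phi:\cH\to K$ be a morphism from a Lie groupoid $\cH\rightrightarrows N$. We also write $\Phi$ for the induced map $\cH_{(2)}\to K\times K$. That $\varphi=\Lie(\Phi):A\to\fk$ is a Lie algebroid morphism means that, for $u,v\in\Gamma(A)$,
\begin{equation}\label{eq:morphism}
\varphi([u,v])=\pounds_{\ga(u)}\varphi(v)-\pounds_{\ga(v)}\varphi(u)+[\varphi(u),\varphi(v)].
\end{equation}

\begin{defi}
An \emph{isotropic structure} $\sigma+\eta$ on $\Phi$ consists of $\sigma\in\Omega^2(\cH)$ and a closed $\eta\in\Omega^3(N)$ with
$$
\gu^*\sigma=0,\qquad d\sigma=\delta\eta-\Phi^*\Theta,\qquad \delta\sigma=\Phi^*\Omega .
$$
An \emph{isotropic structure} $(\lambda,\eta)$ on $\varphi$ consists of a vector bundle map $\lambda:A\to T^*N$ over the identity and a closed $\eta\in\Omega^3(N)$ such that, for all $u,v\in\Gamma(A)$,
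\begin{align}
0&=i_{\ga(u)}\lambda(v)+i_{\ga(v)}\lambda(u)+\langle\varphi(u),\varphi(v)\rangle,\label{eq:im1}\\
\lambda([u,v])&=\pounds_{\ga(u)}\lambda(v)-i_{\ga(v)}d\lambda(u)+i_{\ga(v)}i_{\ga(u)}\eta+\langle d\varphi(u),\varphi(v)\rangle.\label{eq:im2}
\end{align}
\hfill$\diamond$
\end{defi}

Any bundle map $\lambda:A\to T^*N$ and any closed $\eta\in\Omega^3(N)$ give data as in \S\ref{sec:general}, with $p=\gs$ and $e=\gu$, namely
\begin{equation}\label{eq:data}
\Xi=\delta\eta-\Phi^*\Theta,\qquad \alpha(u^r_h)=\gt^*\lambda(u)+\Phi^*\zeta(\varphi(u)),\quad u\in A_{\gt(h)}.
\end{equation}
Note that $d\Xi=0$ and, since $\Phi\circ\gu$ is constant, $\gu^*\Xi=0$ and $\gu^*\alpha(u^r)=\lambda(u)$.

\begin{lem}\label{lem:key}
The pair $(\lambda,\eta)$ is an isotropic structure on $\varphi$ if and only if the data \eqref{eq:data} satisfy \eqref{eq:c1} and \eqref{eq:c2} for all $U=u^r$, $V=v^r$ with $u,v\in\Gamma(A)$.
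\end{lem}

\begin{proof}
Choose a basis $w_i$ of $\fk$, and write $\zeta_i=\zeta(w_i)$, $\varphi(u)=\sum f_iw_i$ and $\varphi(v)=\sum g_jw_j$. The map $(\gt,\Phi):\cH\to N\times K$ relates $u^r$ and $v^r$ to
$$
X=\ga(u)+\sum f_iw_i^r,\qquad Y=\ga(v)+\sum g_jw_j^r,
$$
and $\alpha(u^r)$, $\alpha(v^r)$ are the pullbacks of $\lambda(u)+\sum f_i\zeta_i$ and $\lambda(v)+\sum g_j\zeta_j$. Since $i_{u^r}\gs^*\eta=0$, the term $-i_{v^r}i_{u^r}\Xi$ is the pullback of $i_Yi_X(\eta+\Theta)$. So we may compute on $N\times K$.

By Lemma~\ref{lem:zeta}(b), the right side of \eqref{eq:c1} is the pullback by $\gt$ of the right side of \eqref{eq:im1}. On the right side of \eqref{eq:c2}, the terms involving $\lambda$ and $\eta$ give the first three terms on the right side of \eqref{eq:im2}. The other terms are
\begin{align*}
\pounds_X\sum_j g_j\zeta_j&=\sum_j(\pounds_{\ga(u)}g_j)\zeta_j+\sum_{i,j}g_j\,\zeta_j(w_i^r)\,df_i+\sum_{i,j}f_ig_j\,\pounds_{w_i^r}\zeta_j,\\
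-i_Yd\sum_i f_i\zeta_i&=-\sum_i(\pounds_{\ga(v)}f_i)\zeta_i+\sum_{i,j}g_j\,\zeta_i(w_j^r)\,df_i-\sum_{i,j}f_ig_j\,i_{w_j^r}d\zeta_i,\\
i_Yi_X\Theta&=\sum_{i,j}f_ig_j\,i_{w_j^r}i_{w_i^r}\Theta .
\end{align*}
By Lemma~\ref{lem:zeta}(b),(c) and \eqref{eq:morphism}, they add up to $\langle d\varphi(u),\varphi(v)\rangle+\zeta(\varphi([u,v]))$. The left side of \eqref{eq:c2} is the pullback of $\lambda([u,v])+\zeta(\varphi([u,v]))$. Therefore \eqref{eq:c1} and \eqref{eq:c2} are the pullbacks by $\gt$ of \eqref{eq:im1} and \eqref{eq:im2}. As $\gt^*$ is injective, the lemma follows.
\end{proof}

\begin{thm}[{\cite[Thm.~3.7]{ABC}}]\label{thm:main}
Let $\Phi:\cH\to K$ be a morphism from a Lie groupoid to a 2-shifted symplectic group, and let $\varphi=\Lie(\Phi)$.
\begin{itemize}
\item[(a)] Each isotropic structure $\sigma+\eta$ on $\Phi$ induces an isotropic structure $(\lambda_\sigma,\eta)$ on $\varphi$, where $\lambda_\sigma(u)=\gu^*i_{u^r}\sigma$.
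\item[(b)] If $\cH$ is source-simply-connected, then $\sigma+\eta\mapsto(\lambda_\sigma,\eta)$ is a bijection from isotropic structures on $\Phi$ to isotropic structures on $\varphi$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $u\in A_{\gt(h)}$ and $Y\in T_h\cH$. Evaluate $\delta\sigma=\Phi^*\Omega$ at $(\gu(\gt(h)),h)$ on the vectors $(u,0)$ and $(T(\gu\circ\gt)Y,Y)$, which $T\gm$ sends to $u^r_h$ and $Y$. The result is
\begin{equation}\label{eq:right}
i_{u^r}\sigma=\gt^*\lambda_\sigma(u)+\Phi^*\zeta(\varphi(u)).
\end{equation}
So $\sigma$ solves \eqref{eq:system} for the data \eqref{eq:data} defined by $(\lambda_\sigma,\eta)$. Hence \eqref{eq:c1} and \eqref{eq:c2} hold, and Lemma~\ref{lem:key} gives (a).

(b) Let $(\lambda,\eta)$ be an isotropic structure on $\varphi$. By Lemma~\ref{lem:key} and Proposition~\ref{prop:solve}, there is a unique $\sigma\in\Omega^2(\cH)$ with
$$
i_{u^r}\sigma=\alpha(u^r),\qquad d\sigma=\delta\eta-\Phi^*\Theta,\qquad\gu^*\sigma=0 .
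$$
It satisfies $\lambda_\sigma=\lambda$, and by \eqref{eq:right} it is the only candidate for a preimage of $(\lambda,\eta)$. We must show that $\gamma=\delta\sigma-\Phi^*\Omega$ vanishes.

The submersion $\pr_2:\cH_{(2)}\to\cH$ has the section $h\mapsto(\gu(\gt(h)),h)$. Its fibres are source fibres of $\cH$, and its vertical vectors are the vectors $(u^r,0)$. We check the hypotheses of Lemma~\ref{lem:basic}.
\begin{itemize}
\item The form $\gamma$ is closed, since $d\gamma=\delta^2\eta-\Phi^*(\delta\Theta+d\Omega)=0$.
\item Its pullback by the section is $\gt^*\gu^*\sigma+\sigma-\sigma=0$, since $\Omega$ pulls back to zero on $\{1\}\times K$.
\item At a point $(g,h)$, let $u\in A_{\gt(g)}$ and $w=\varphi(u)$. Since $\gt\circ\pr_1=\gt\circ\gm$, the terms with $\lambda$ cancel in $(\pr_1^*-\gm^*)\alpha(u^r)$. Lemma~\ref{lem:zeta}(a) then gives
$$
i_{(u^r,0)}\delta\sigma=(\pr_1^*-\gm^*)\alpha(u^r)=\Phi^*(\pr_1^*-\gm^*)\zeta(w)=\Phi^*i_{(w^r,0)}\Omega=i_{(u^r,0)}\Phi^*\Omega .
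$$
\end{itemize}
Therefore $\gamma=0$.
\end{proof}

\begin{rema}
The proof does not use the nondegeneracy of $\langle\cdot,\cdot\rangle$. Apart from connectedness, it uses the topology of the source fibres only to define \eqref{eq:tau}. So Theorem~\ref{thm:main} holds for every closed 2-shifted 2-form on $K$, and in (b) it suffices that the source fibres be connected with vanishing first de Rham cohomology.
\hfill$\diamond$
\end{rema}

\subsection{Lagrangian structures}
The Courant algebroid $\bT_\eta N\times\fk$ is the bundle $E=TN\oplus T^*N\oplus(N\times\fk)$, with the projection to $TN$ as its anchor. For sections $\xi_i=X_i+\mu_i+f_i$, its pairing and bracket are
\begin{align*}
\langle\xi_1,\xi_2\rangle&=i_{X_1}\mu_2+i_{X_2}\mu_1+\langle f_1,f_2\rangle,\\
\llbracket\xi_1,\xi_2\rrbracket&=[X_1,X_2]+\big(\pounds_{X_1}\mu_2-i_{X_2}d\mu_1+i_{X_2}i_{X_1}\eta+\langle df_1,f_2\rangle\big)\\
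&\quad+\big(\pounds_{X_1}f_2-\pounds_{X_2}f_1+[f_1,f_2]\big).
\end{align*}
A \emph{Dirac structure} is a subbundle $\bl=\bl^\perp$ whose sections are closed under the bracket. It is a Lie algebroid with the restricted anchor and bracket. Equations \eqref{eq:morphism}, \eqref{eq:im1} and \eqref{eq:im2} say precisely that
$$
J=(\ga,\lambda,\varphi):A\to E
$$
preserves brackets and has isotropic image.

An isotropic structure $\sigma+\eta$ on $\Phi$ is \emph{lagrangian} if, with $\lambda=\lambda_\sigma$, the chain map
$$
\big(A\xrightarrow{(\ga,\varphi)}TN\oplus(N\times\fk)\big)\longrightarrow\big(T^*N\xrightarrow{\ \ga^*}A^*\big)
$$
with components $\lambda$ and $-\lambda^*-\varphi^*\circ\langle\cdot,\cdot\rangle^\flat$ is a quasi-isomorphism. Up to signs, its mapping cone is
$$
0\to A\xrightarrow{\ J\ }E\cong E^*\xrightarrow{\ J^*}A^*\to0 .
$$
Since $\ker J^*=J(A)^\perp$, the structure is lagrangian if and only if $J$ is injective and $J(A)=J(A)^\perp$.

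\begin{coro}[{\cite[Cor.~3.13]{ABC}}]\label{cor:lag}
Let $K$ be a 2-shifted symplectic group.
\begin{itemize}
\item[(a)] If $\sigma+\eta$ is a lagrangian structure on $\Phi:\cH\to K$, then $(\ga,\lambda_\sigma,\Lie(\Phi))$ identifies $A$ with a Dirac structure in $\bT_\eta N\times\fk$.
\item[(b)] Let $\bl\subset\bT_\eta N\times\fk$ be a Dirac structure, and let $\cH$ be a source-simply-connected Lie groupoid with Lie algebroid $\bl$. There is a unique morphism $\Phi:\cH\to K$ with a lagrangian structure $\sigma+\eta$ such that $\Lie(\Phi)$ and $\lambda_\sigma$ are the projections of $\bl$ to $\fk$ and to $T^*N$.
\end{itemize}
\end{coro}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:main}(a) and the preceding discussion. In (b), the projections $\varphi:\bl\to\fk$ and $\lambda:\bl\to T^*N$ satisfy \eqref{eq:morphism}, \eqref{eq:im1} and \eqref{eq:im2}, because $J$ is the inclusion of $\bl$. By Lie's second theorem \cite[Prop.~6.8]{MM}, a Lie algebroid morphism defined on the Lie algebroid of a source-simply-connected groupoid, with values in that of another Lie groupoid, has a unique integration. This gives $\Phi$. Theorem~\ref{thm:main}(b) gives a unique $\sigma$, which is lagrangian because $\bl=\bl^\perp$.
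\end{proof}

For trivial $K$, this is the integration theorem for twisted Dirac structures of \cite{BCWZ}.

\section{Application to quasi-Poisson manifolds}\label{sec:qpoisson}

Let $(D,\Omega+\Theta)$ be a 2-shifted symplectic group, and let $\g=\g^\perp$ be a Lie subalgebra of $\fd$. A Dirac structure $\bl\subset\bT N\times\fd$ makes $N$ a \emph{quasi-Poisson $\g$-manifold} if the projection to $\fd$ maps each fibre of $\bl\cap(TN\times\fd)$ isomorphically onto $\g$. To describe the global counterpart, we need the left-handed version of $\zeta$,
$$
\zeta'(w)|_k(Y)=\Omega|_{(k,1)}\big((Y,0),(0,w)\big).
$$

\begin{defi}
A morphism $\Phi:\cH\to D$ with a lagrangian structure $\sigma+0$ is a \emph{multiplicative $D$-valued moment map} if, for all $h\in\cH$ and $w,w'\in\g$, there is a unique $Z\in T_h\cH$ with
\begin{equation}\label{eq:moment}
T\Phi(Z)=w^r-w'^l,\qquad i_Z\sigma=\Phi^*\big(\zeta(w)-\zeta'(w')\big).
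\end{equation}
This spells out the strong Dirac condition of \cite[Def.~5.2]{ABC}. The uniqueness of $Z$ amounts to $\ker\sigma\cap\ker T\Phi=0$.
\hfill$\diamond$
\end{defi}

\begin{thm}[{\cite[Thm.~5.3]{ABC}}]\label{thm:qp}
A morphism $\Phi:\cH\to D$ with a lagrangian structure $\sigma+0$ is a multiplicative $D$-valued moment map if and only if its Dirac structure makes $N$ a quasi-Poisson $\g$-manifold.
\end{thm}

\begin{proof}
Write $\lambda=\lambda_\sigma$. The quasi-Poisson condition says that $\varphi$ maps each fibre of $\ker\lambda$ isomorphically onto $\g$. Since $A$ has rank $\dim N+\dim\g$, we have at every point
\begin{equation}\label{eq:dim}
\dim\ker\lambda\geq\dim\g,\quad\text{with equality if and only if $\lambda$ is onto.}
\end{equation}
For $v\in A_{\gs(h)}$, put $\bar v=v-T\gu(\ga(v))$ and $v^l_h=T\gm(0_h,\bar v)$, so that $T\Phi(v^l)=\varphi(v)^l$. Evaluating $\delta\sigma=\Phi^*\Omega$ at $(h,\gu(\gs(h)))$ on $(0,\bar v)$ and $(Y,T(\gu\circ\gs)Y)$, and using $\gu^*\sigma=0$, we get
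\begin{equation}\label{eq:left}
i_{v^l}\sigma=\gs^*\lambda(v)+\Phi^*\zeta'(\varphi(v)).
\end{equation}

Assume the quasi-Poisson condition. Choose $u\in\ker\lambda|_{\gt(h)}$ and $v\in\ker\lambda|_{\gs(h)}$ with $\varphi(u)=w$ and $\varphi(v)=w'$. By \eqref{eq:right} and \eqref{eq:left}, $Z=u^r_h-v^l_h$ solves \eqref{eq:moment}. For uniqueness, let $Z\in\ker\sigma\cap\ker T\Phi$. By \eqref{eq:left}, the image of $\lambda$ annihilates $T\gs(Z)$. As $\lambda$ is onto by \eqref{eq:dim}, $Z=u^r_h$ for some $u\in A_{\gt(h)}$. Now $T\Phi(Z)=0$ gives $\varphi(u)=0$, and then \eqref{eq:right} gives $\lambda(u)=0$. So $u=0$.

Conversely, assume that $\Phi$ is a multiplicative $D$-valued moment map, and let $u\in\ker\lambda|_x$. By \eqref{eq:right}, $i_u\sigma=\Phi^*\zeta(\varphi(u))$. If $\varphi(u)=0$, it follows that $u\in\ker\sigma\cap\ker T\Phi=0$. Next, for $w\in\g$, let $Z$ solve \eqref{eq:moment} at $\gu(x)$ with $w'=0$. Then
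$$
0=\sigma(u,Z)+\sigma(Z,u)=\zeta(\varphi(u))|_1(w)+\zeta(w)|_1(\varphi(u))=\langle\varphi(u),w\rangle .
$$
Thus $\varphi$ maps $\ker\lambda|_x$ injectively into $\g^\perp=\g$, and by \eqref{eq:dim} it maps onto $\g$.
\end{proof}

\end{document}
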